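# The order of robust strictly positive real filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every polytope of Hurwitz polynomials can be made strictly positive real by a single rational filter. We determine how many poles this filter needs in the worst case. For interval polynomials of degree $n\ge3$, it is always enough to use $n-2$ poles, however small the stability margin, and linear growth in $n$ is necessary. For polytopes with three vertices the worst case is exactly $n-2$. With four or more vertices there is no bound independent of the margin, even for cubics: for fixed degree and number of vertices, the worst case at margin $\varepsilon$ is $\Theta(\log^2(1/\varepsilon))$. The margin-free upper bounds come from an inertia count for Hankel matrices of Markov parameters.

## 1. The problem and the results

A real polynomial is *Hurwitz* if all its zeros lie in $\operatorname{Re}s<0$. A *Hurwitz polytope* of degree $n$ is a convex hull $\mathcal A$ of finitely many polynomials such that every member is Hurwitz of degree $n$ with positive coefficients. It is a *triangle* if it is the hull of three polynomials. It is a *box*, or interval family, if it has the form
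$$\Big\{\sum_{j=0}^n a_js^j:\ a_j^-\le a_j\le a_j^+\Big\}.$$

A *filter of order $d$* for $\mathcal A$ is a quotient $p/q$ of real Hurwitz polynomials, with $\deg q=d$ and $\deg p=n+d$, such that
$$\operatorname{Re}\frac{p(i\omega)}{q(i\omega)\,a(i\omega)}>0\qquad(a\in\mathcal A,\ \omega\in\mathbb R\cup\{\infty\}).$$
Thus $p/(qa)$ is strictly positive real (SPR) for every $a\in\mathcal A$. Finding such a filter is the robust SPR synthesis problem of adaptive identification and absolute stability [1, 4].

Let $\operatorname{ord}\mathcal A$ be the least order of a filter. Let $d_{\rm box}(n)$ be its supremum over Hurwitz boxes of degree $n$, and $d_k(n)$ its supremum over Hurwitz polytopes of degree $n$ with at most $k$ vertices.

### Previous results

- Anderson, Dasgupta, Khargonekar, Kraus and Mansour [1] proved in 1990 that a filter always exists. Their approximation argument gives no a priori bound on its order.
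- Bianchini, Tesi and Vicino [2] obtained filters of degree less than $2n$ for *ellipsoids*. They pointed out that the results available for polyhedral uncertainty give no such bound.
- For segments, $d_2(n)=0$. This is due to Yu, Wang and Ackermann [12]; see [10] for a proof by convex separation.
- For boxes, $d_{\rm box}(n)=0$ when $n\le4$ [8]. This was recently extended to $n\le7$; see [14, 15] and the references there.
- Xu, Dou, Ji, Xiong, Wang and Yu [11] recently proved that $d_{\rm box}(n)\ge1$ for $n\ge10$. They also showed that order $0$ suffices when all interior coefficient intervals are very wide.

To my knowledge, it was open whether $d_{\rm box}(n)$ is finite for $n\ge8$, and whether $d_k(n)$ is finite in general for $k\ge3$. I know of no earlier lower bound greater than $1$.

### New results

**Theorem 1 (boxes).** For $n\ge3$,
$$\Big\lfloor\frac{n+10}{20}\Big\rfloor\le d_{\rm box}(n)\le n-2 .$$

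So every Hurwitz box has a filter of degree at most $2n-2$, which matches the bound known for ellipsoids.

**Theorem 2 (triangles).** For $n\ge3$, $\ d_3(n)=n-2$.

To measure closeness to instability, let $\kappa(\mathcal A)$ be the ratio of the maximum to the minimum of $|a(i\omega)|/(1+\omega^2)^{n/2}$ over $a\in\mathcal A$ and $\omega\in\mathbb R\cup\{\infty\}$. Then $1/\kappa$ is a relative stability margin.

**Theorem 3 (general polytopes).**

(a) A Hurwitz polytope of degree $n$ with $k\ge3$ vertices satisfies
$$\operatorname{ord}\mathcal A\le100\,k^2n\,\log_2^2\big(k\,\kappa(\mathcal A)\big).$$

(b) For each $n\ge3$ there are Hurwitz polytopes $\mathcal A_\varepsilon$ of degree $n$ with four vertices such that, as $\varepsilon\to0$,
$$\kappa(\mathcal A_\varepsilon)=O(1/\varepsilon),\qquad \operatorname{ord}\mathcal A_\varepsilon\ge(\pi^{-2}-o(1))\ln^2(1/\varepsilon).$$

Hence $d_k(n)=\infty$ for $k\ge4$ and $n\ge3$. For such fixed $k$ and $n$, the worst order subject to $\kappa\le K$ is $\Theta(\log^2K)$.

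### Method

Zhan and Dyachenko [13] locate the zeros of a matrix polynomial by splitting it into even and odd parts, passing to Markov parameters, and reading off the inertia of Hankel matrices. The scalar form of this idea is classical [5, Ch. XV].

We apply the idea to the dual of the synthesis problem. If no filter of low order exists, there is a separating functional. Its moments are the Markov parameters of a rational function. The inertias of three Hankel matrices then give incompatible counts of the poles of that function.

Two substantial external results are used, both only for lower bounds. They are a degree-ten certificate from [11] and Stahl's theorem on rational approximation of $|x|$ [7]. Each is stated where it is needed.

## 2. An inertia lemma

A *form* is a real homogeneous polynomial in two variables. Let $\mathcal H_m$ be the space of forms of degree $m$.

**Lemma 4.** Let $f_j\in\mathcal H_{m_j}$ for $j=1,2,3$, where the $m_j$ have the same parity. Put $M=m_1+m_2+m_3$ and assume $M-m_j\ge2$ for each $j$. Suppose that at every point of $\mathbb R^2\setminus\{0\}$ one of the $f_j$ is positive and another is negative. Then there are nonnegative forms $u_j\in\mathcal H_{M-m_j-2}$, not all zero, with
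$$f_1u_1+f_2u_2+f_3u_3=0 .$$

Without the degree bound, this follows from Witt's theorem on indefinite forms over $\mathbb R(x)$ [9]. For Legendre-type degree bounds on conics, see [3]. We need the exact degrees above and give a direct proof.

*Proof.* The hypothesis is an open condition on $(f_1,f_2,f_3)$. The conclusion is a closed one, because $(u_1,u_2,u_3)$ can be normalized. So we may assume that the $f_j$ are nonzero and pairwise coprime.

Suppose the conclusion fails. The sums $\sum f_ju_j$, with the $u_j$ nonnegative and not all zero, then form a convex set that omits $0$. Hence there is a nonzero linear functional $\Lambda$ on $\mathcal H_{M-2}$ with
$$\Lambda(f_jq^2)\ge0\qquad\big(q\in\mathcal H_{(M-m_j)/2-1},\ j=1,2,3\big).\tag{1}$$

*Step 1: Markov parameters.* Put $r=\lfloor M/2\rfloor$. The condition $\Lambda(w\,\mathcal H_{M-2-r})=0$ imposes $M-1-r\le r$ linear equations on $w\in\mathcal H_r$, so it has a nonzero solution. If $M$ is even, there are only $r-1$ equations. In that case, if some $f_j$ has a zero on the real projective line, we also require $w$ to vanish at one such zero.

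After a linear change of variables, $w(x,1)$ has degree $r$. We now set the second variable equal to $1$. The value $\Lambda(g)$ depends only on $g$ modulo $w$, and this extends $\Lambda$ to $\mathbb R[x]$. The numbers $\Lambda(x^l)$ are the Markov parameters of the rational function $\sum_{l\ge0}\Lambda(x^l)x^{-l-1}$.

Let $v$ be its reduced denominator, that is, the monic generator of the ideal
$$\{g:\ \Lambda(gq)=0\text{ for all }q\in\mathbb R[x]\}.$$
Then $v$ divides $w$, and $\rho=\deg v$ satisfies $1\le\rho\le r$. On $\mathbb R[x]/(v)$ consider the Hankel forms
$$B(q)=\Lambda(q^2),\qquad B_j(q)=\Lambda(f_jq^2).$$
The form $B$ is nondegenerate. Let $\nu_j$ be the number of negative squares of $B_j$.

*Step 2: a lower bound on the inertia.* By the Chinese remainder theorem, $\mathbb R[x]/(v)$ is a product of local algebras. They are mutually orthogonal for $B$ and for each $B_j$. In each factor there are indices $j\ne l$ such that $f_j$ and $-f_l$ are squares of units:

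- At a real zero $\xi$ of $v$, choose $f_j(\xi)>0>f_l(\xi)$ and use the binomial series for the square root.
- At a nonreal pair $\xi,\bar\xi$, the factor is isomorphic to $\mathbb C[x]/(x-\xi)^m$, in which every unit is a square. By coprimality, at least two of the $f_j$ are units.

On this factor $B_j$ is congruent to $B$, and $B_l$ is congruent to $-B$. Their numbers of negative squares therefore add up to the dimension of the factor. Summing over the factors gives
$$\nu_1+\nu_2+\nu_3\ge\rho.\tag{2}$$

*Step 3: an upper bound on the inertia.* Put $e=M/2-\rho\ge0$ and $\gamma_j=\deg\gcd(v,f_j)$. The form $B_j$ descends to the quotient of $\mathbb R[x]$ by $v/\gcd(v,f_j)$, which has dimension $\rho-\gamma_j$. By (1), it is nonnegative on polynomials of degree less than $(M-m_j)/2$. Hence
$$\nu_j\le\max\Big(0,\ \rho-\gamma_j-\frac{M-m_j}2\Big)=\max\Big(0,\ \frac{m_j}2-e-\gamma_j\Big).\tag{3}$$

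Suppose $e>0$. If two or three of the bounds in (3) are positive, their sum is at most $M/2-2e<\rho$. If exactly one is positive, it is at most $m_j/2-e<\rho$. If none is positive, the sum is $0<\rho$. Each case contradicts (2).

So $e=0$. Then $M$ is even and $v$ is proportional to $w$. Now (2) and (3) force $\nu_j=m_j/2$ and $\gamma_j=0$ for all $j$. By the choice of $w$, no $f_j$ has a real projective zero. After renumbering, $f_1$ and $f_2$ have one constant sign and $f_3$ has the other.

All three $f_j$ are units modulo $v$. So the argument of Step 2 applies in every factor to the pair $\{f_1,f_3\}$, and also to the pair $\{f_2,f_3\}$. It gives $\nu_1+\nu_3=\nu_2+\nu_3=\rho$. Since $\nu_1+\nu_2+\nu_3=\rho$, we get $m_1=m_2=0$. This contradicts $M-m_3\ge2$. ∎

## 3. Multipliers

For a real polynomial $a$, write $a(i\omega)=E_a(t)+i\omega O_a(t)$ with $t=\omega^2$. Put
$$\langle b,a\rangle(t)=E_b(t)E_a(t)+t\,O_b(t)O_a(t)=\operatorname{Re}\big(b(i\omega)\overline{a(i\omega)}\big).$$
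The following reformulation is standard.

**Lemma 5.** A Hurwitz polytope $\mathcal A$ of degree $n$ has $\operatorname{ord}\mathcal A\le d$ if and only if there is a real polynomial $b$ of degree at most $n+2d$ with the following property: for every $a\in\mathcal A$, the polynomial $\langle b,a\rangle$ is positive on $[0,\infty)$ and its coefficient of $t^{n+d}$ is positive. Any such $b$ has $n+d$ zeros in the open left half-plane and $d$ zeros in the open right half-plane.

*Proof.* Given a filter, multiply $p$ and $q$ by a power of $s+1$ so that $\deg q=d$. Take $b(s)=p(s)q(-s)$. On the imaginary axis,
$$\langle b,a\rangle=|qa|^2\operatorname{Re}\frac p{qa},$$
so $b$ has the required property.

Conversely, such a $b$ has degree exactly $n+2d$ and no imaginary zeros. The values $(b/a)(i\omega)$ stay in the right half-plane, and their argument tends to $0$ as $\omega\to\pm\infty$. So the total change of $\arg b(i\omega)$ is $n\pi$. This gives the count of zeros. Factoring $b(s)=p(s)q(-s)$ with $p$ and $q$ Hurwitz gives the filter. ∎

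A *weak multiplier* for a polytope $\mathcal A$, Hurwitz or not, is a real polynomial $b\ne0$ with $\langle b,a\rangle\ge0$ on $[0,\infty)$ for all $a\in\mathcal A$. Normalizing $b$ and passing to a subsequence proves the following closure property.

> **(C)** For fixed $D$, having a weak multiplier of degree at most $D$ is preserved under limits of the vertices.

**Lemma 6.** Let $d\ge1$, and let $\mathcal A'$ be a Hurwitz polytope of degree $n$ with a weak multiplier $b$ of degree at most $n+2d$. Then $\operatorname{ord}\mathcal A\le d$ for every polytope $\mathcal A$ in the relative interior of $\mathcal A'$.

*Proof.* Suppose first that $\langle b,a\rangle\equiv0$ for all $a\in\mathcal A'$. Then the quotient of any two members is real on the imaginary axis, so it is an even function. Its zeros and poles lie in the left half-plane, so it is constant. Hence $\operatorname{ord}\mathcal A=0$.

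Otherwise, choose $a^\circ\in\mathcal A'$ with $\langle b,a^\circ\rangle\not\equiv0$. This polynomial has degree at most $n+d$ and is nonnegative on $(0,\infty)$. So it has $r\le(n+d)/2$ distinct zeros $t_1,\dots,t_r$ there. At any other $t>0$, the affine function $a\mapsto\langle b,a\rangle(t)$ is nonnegative and not identically zero on $\mathcal A'$. It is therefore positive on $\mathcal A$.

The compact convex set $\{a(i\sqrt{t_j}):a\in\mathcal A\}$ omits $0$. Choose $z_j\in\mathbb C$ with $\operatorname{Re}\big(z_j\overline{a(i\sqrt{t_j})}\big)>0$ for all $a\in\mathcal A$. Since $2r+1\le n+2d$, interpolation gives a real polynomial
$$c(s)=(-1)^ds^{n+2d}+\text{lower terms},\qquad c(0)=1,\qquad c(i\sqrt{t_j})=z_j .$$

The functions $\langle b,a\rangle/(1+t)^{n+d}$ and $\langle c,a\rangle/(1+t)^{n+d}$ are continuous on the compact set $\mathcal A\times[0,\infty]$. The first is nonnegative, and the second is positive wherever the first vanishes. So $b+\delta c$ satisfies the condition of Lemma 5 for small $\delta>0$. ∎

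## 4. The upper bounds in Theorems 1 and 2

A slight dilation of a Hurwitz box or triangle about its centroid is again a Hurwitz box or triangle. It contains the original in its relative interior. By Lemma 6 with $d=n-2$, it is enough to prove the following.

**Proposition 7.** Every Hurwitz box and every Hurwitz triangle of degree $n\ge3$ has a weak multiplier of degree at most $3n-5$.

We regard $E_a$ and $O_a$ as forms of degrees $\lfloor n/2\rfloor$ and $\lfloor(n-1)/2\rfloor$. Members of the family have positive coefficients. So at each $t\le0$, and at $t=\infty$, the values $E_a$ are nonzero and have the same sign for all members.

*Proof for boxes.* For $t\ge0$, the pair $(E_a(t),O_a(t))$ ranges over the rectangle $[E_-,E_+]\times[O_-,O_+]$, where
$$E_\pm=a_0^\pm-a_2^\mp t+a_4^\pm t^2-\cdots,\qquad O_\pm=a_1^\pm-a_3^\mp t+a_5^\pm t^2-\cdots .$$
Put $F=E_+E_-$ and $G=O_+O_-$. Their degrees are $m_1=2\lfloor n/2\rfloor$ and $m_2=2\lfloor(n-1)/2\rfloor$.

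For $t>0$ the rectangle omits the origin, so $F(t)>0$ or $G(t)>0$. For $t\le0$ and at $t=\infty$ we have $F>0$. Lemma 4 therefore applies to $(F,G,-1)$, with $m_3=0$. It gives nonnegative polynomials $\varphi,\psi$, not both zero, with
$$\varphi F+\psi G\ge0,\qquad\deg\varphi\le m_2-2,\qquad\deg\psi\le m_1-2 .$$

Define $b\neq0$ by
$$E_b=t\,\varphi\,(E_++E_-),\qquad O_b=\psi\,(O_++O_-).$$
For $E\in[E_-,E_+]$ we have
$$(E_++E_-)E-E_+E_-=E^2+(E_+-E)(E-E_-)\ge0,$$
and likewise for $O$. Hence $\langle b,a\rangle\ge t(\varphi F+\psi G)\ge0$ for every member $a$ and every $t\ge0$.

As polynomials in $s$, the even and odd parts of $b$ have degrees at most $m_1+2m_2-2$ and $2m_1+m_2-3$. Both are at most $3n-5$, because $m_1+m_2=2n-2$, $m_1\le n$ and $m_2\le n-1$. ∎

*Proof for triangles.* Let $(E_j,O_j)$ be the parts of the $j$th vertex. Put
$$f_1=E_2O_3-E_3O_2,\qquad f_2=E_3O_1-E_1O_3,\qquad f_3=E_1O_2-E_2O_1 .$$
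These are forms of degree $n-1$, and $\sum_jf_j\,(E_j,O_j)=0$.

Having no common complex projective zero of $f_1,f_2,f_3$ is a Zariski open condition on the vertices. It is nonempty: take the pairs $(X^\alpha,0)$, $(0,Y^\beta)$, $(Y^\alpha,X^\beta)$, where $\alpha=\lfloor n/2\rfloor$ and $\beta=\lfloor(n-1)/2\rfloor$. Small perturbations of a Hurwitz triangle are Hurwitz. So by (C) we may assume this condition.

At a real projective point the $f_j$ cannot be all nonnegative or all nonpositive. Otherwise a convex combination $a$ of the vertices would have $E_a=O_a=0$ there. This is impossible for $t>0$ by stability, and at the other points by positivity of the coefficients.

Lemma 4 now gives nonnegative $u_j\in\mathcal H_{2n-4}$, not all zero, with $\sum f_ju_j=0$. This relation is the solvability condition for the rank-two system
$$PE_j+QO_j=u_j\qquad(j=1,2,3)$$
over the field of rational functions. By Cramer's rule, $f_jP$ and $f_jQ$ are forms for every $j$. The $f_j$ have no common factor, so $P\in\mathcal H_{2n-4-\alpha}$ and $Q\in\mathcal H_{2n-4-\beta}$.

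Define $b\ne0$ by $E_b=tP$ and $O_b=Q$. Its pairing with the $j$th vertex is $tu_j\ge0$. Finally,
$$\deg b\le\max(4n-6-2\alpha,\ 4n-7-2\beta)\le3n-5 .\qquad∎$$

## 5. The lower bound in Theorem 2

Let $h(s)=(s+1)^{n-2}$. For a real polynomial $g$ of degree at most $n$, write
$$\operatorname{Im}\big(g(i\omega)\overline{h(i\omega)}\big)=\omega V(t),\qquad\deg V\le n-2 .$$
If $V=0$, then $g/h$ is even. Its only possible finite pole is $-1$, so it is an even polynomial of degree at most $2$. Thus the linear map $g\mapsto V$ has a two-dimensional kernel, and by counting dimensions it is onto. Choose $g$ with
$$V(t)=(3-t)(4-t)\cdots(n-t).$$

Consider $(s^2+\tau)h+\lambda g$ for $\tau\in[1,2]$. At $\lambda=0$ its zeros are $-1$ and the simple zeros $\pm i\sqrt\tau$. The real parts of the latter have $\lambda$-derivative
$$-\frac{V(\tau)}{2|h(i\sqrt\tau)|^2}<0 .$$
By compactness, there is $\eta>0$ such that these polynomials are Hurwitz of degree $n$ for all $\tau\in[1,2]$ and $0<\lambda\le\eta$. Hence the triangle $\mathcal T_\delta$ with vertices
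$$(s^2+1)h+\delta g,\qquad(s^2+2)h+\delta g,\qquad(s^2+1)h+\eta g$$
is Hurwitz for $0<\delta<\eta$.

Let $b$ be a weak multiplier for the limit triangle $\mathcal T_0$. The first two vertices give
$$(1-t)\langle b,h\rangle\ge0,\qquad(2-t)\langle b,h\rangle\ge0 .$$
So $\langle b,h\rangle$ vanishes on $(1,2)$, and hence identically. Thus $b/h$ is odd. As before it has no finite pole, so $b=s\,\psi(-s^2)\,h$ for a polynomial $\psi\ne0$.

The third vertex now gives $\eta\,t\,\psi(t)V(t)\ge0$ for $t\ge0$. So $\psi$ vanishes at all $n-2$ zeros of $V$, and
$$\deg b\ge1+2(n-2)+(n-2)=3n-5 .$$

By (C), for small $\delta>0$ the triangle $\mathcal T_\delta$ has no weak multiplier of degree at most $3n-6=n+2(n-3)$. Lemma 5 gives $\operatorname{ord}\mathcal T_\delta\ge n-2$. This completes the proof of Theorem 2. ∎

## 6. The lower bound in Theorem 1

We use the following result, proved in [11, Proposition 3.2] by an exact rational certificate.

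> There are a Hurwitz box $K$ of degree $10$, members $a^{[1]},\dots,a^{[12]}\in K$, points $t_m>0$ and weights $\lambda_m>0$ with the following properties. On real polynomials of degree at most $10$, the twelve functionals $b\mapsto\langle b,a^{[m]}\rangle(t_m)$ have rank $11$, and their sum with weights $\lambda_m$ is zero. Moreover, $\sum_m\lambda_mO_{a^{[m]}}(t_m)>0$.

It has the following consequence.

> **(∗)** Let $f=\sum_{j=-1}^{10}f_js^j$ be real with $f_{-1}\ge0$. If $\operatorname{Re}(f/a)(i\omega)\ge0$ for all $a\in K$ and $\omega>0$, then $f=0$.

Indeed, $\operatorname{Re}\big((i\omega)^{-1}\overline{a(i\omega)}\big)=-O_a(t)$. So the weighted sum of the twelve nonnegative test values of $f$ equals $-f_{-1}\sum_m\lambda_mO_{a^{[m]}}(t_m)$. This forces $f_{-1}=0$ and makes every test value zero. The rank condition then gives $f=0$.

Let $K^*=\{s^{10}a(1/s):a\in K\}$. This is the Hurwitz box with the intervals of $K$ in reverse order. We place copies of $K$ and $K^*$ alternately at widely separated frequencies and show that each pair costs a pole.

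### Gluing boxes

Let $K_1,\dots,K_\ell$ be Hurwitz boxes of degrees $n_1,\dots,n_\ell$. Assume that the leading interval of each is the constant interval of the next. Put $N_0=0$, $N_r=n_1+\dots+n_r$ and $n=N_\ell$. Concatenate the lists of intervals, identifying the shared ones, to obtain $I_0,\dots,I_n$.

Set $e_0=0$, and $e_j-e_{j-1}=r$ for $N_{r-1}<j\le N_r$. Let $\mathcal K_\varepsilon$ be the box of polynomials
$$A(s)=\sum_{j=0}^nx_j\varepsilon^{e_j}s^j,\qquad x_j\in I_j .$$
The exponent $e_j-rj$ is minimal exactly for $N_{r-1}\le j\le N_r$. So, after multiplication by a power of $\varepsilon$,
$$A(\varepsilon^{-r}s)\longrightarrow s^{N_{r-1}}a^{(r)}(s),\qquad a^{(r)}(s)=\sum_{j=0}^{n_r}x_{N_{r-1}+j}\,s^j\in K_r,\tag{4}$$
uniformly in $(x_j)$ as $\varepsilon\to0$. Every member of $K_r$ occurs as some $a^{(r)}$.

By (4), the zeros of $A$ are $\varepsilon^{-r}(\zeta+o(1))$, where $1\le r\le\ell$ and $\zeta$ runs over the zeros of $a^{(r)}$. Hence $\mathcal K_\varepsilon$ is Hurwitz for small $\varepsilon$.

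Now let $n\ge10$ and $g=\lfloor(n+10)/20\rfloor$. Begin with $n-(20g-10)$ boxes of degree one, each having both intervals equal to the constant interval of $K$. Follow them by the $2g-1$ boxes
$$(K,K^*),\ (K,K^*),\ \dots,\ (K,K^*),\ (K).$$
The parentheses divide these into $g$ *groups*. We claim that $\operatorname{ord}\mathcal K_\varepsilon\ge g$ for small $\varepsilon$.

### A group without right half-plane zeros

Suppose the claim fails along a sequence $\varepsilon\to0$. Lemma 5 with $d=g-1$ gives polynomials $b_\varepsilon$ with $n+d$ *left* zeros and $d$ *right* zeros. Label the zeros of each kind. Pass to a subsequence on which $\varepsilon^rz$ converges in the Riemann sphere for every labelled zero $z$ and every $r$.

Say that $z$ *meets* the group $(K_r,K_{r+1})$ if $\varepsilon^rz\not\to0$ and $\varepsilon^{r+1}z\not\to\infty$. Say that it meets the last group if $\varepsilon^\ell z\not\to0$. A zero meets at most one group. Since $d<g$, some group is met by no right zero. Fix such a group.

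For a block $K_r$ in this group, define
$$\alpha_r=\#\{\text{left }z:\varepsilon^rz\to0\}-\#\{\text{right }z:\varepsilon^rz\to0\}-N_{r-1}.$$
Let $c_r(s)=\prod(1-s/\zeta)$, where the product runs over the finite nonzero limits $\zeta$ of the numbers $\varepsilon^rz$. All these limits come from left zeros, and they are symmetric under conjugation. So $c_r$ is real with nonnegative coefficients.

For every $A\in\mathcal K_\varepsilon$, the continuous argument of $(b_\varepsilon/A)(i\varepsilon^{-r}\omega)$ that vanishes at $\omega=0$ stays in $(-\pi/2,\pi/2)$. We compute its limit at a fixed $\omega>0$ with $c_r(i\omega)\neq0$, taking conjugate zeros together. Zeros of $b_\varepsilon$ with $\varepsilon^rz\to0$ contribute $\pi/2$ each if they are left zeros, and $-\pi/2$ each if they are right zeros. Those with $\varepsilon^rz\to\infty$ contribute nothing. Together with (4), this gives
$$\Big|\frac\pi2\alpha_r+\arg c_r(i\omega)-\arg a(i\omega)\Big|\le\frac\pi2\qquad(a\in K_r).$$
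Here $\arg a(i\omega)$ increases from $0$ to $5\pi$. The function $\arg c_r(i\omega)$ is nondecreasing from $0$ to $\frac\pi2\deg c_r$, with upward jumps at imaginary zeros.

The inequality itself, and its limits as $\omega\to0$ and $\omega\to\infty$, yield
$$\operatorname{Re}\frac{s^{\alpha_r}c_r}{a}(i\omega)\ge0\quad(a\in K_r,\ \omega>0),\qquad\alpha_r\ge-1,\qquad\alpha_r+\deg c_r\le11.\tag{5}$$

Let $K_r=K$ be the first block of the group. By (5) and (∗),
$$\alpha_r+\deg c_r\ge11.\tag{6}$$

If this is the last group, every right zero is counted in $\alpha_r$. Then
$$\alpha_r+\deg c_r\le(n+d)-d-N_{\ell-1}=10,$$
which contradicts (6).

Otherwise $K_{r+1}=K^*$. No right zero meets the group, so the same right zeros are counted in $\alpha_r$ and in $\alpha_{r+1}$. Every left zero counted in $\alpha_r$ or in $c_r$ is counted in $\alpha_{r+1}$. Thus
$$\alpha_{r+1}\ge\alpha_r+\deg c_r-10\ge1 .$$
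By (5), the nonzero polynomial $f=s^{\alpha_{r+1}}c_{r+1}$ involves only the powers $s,\dots,s^{11}$. Its coefficients are nonnegative, and $\operatorname{Re}(f/a)\ge0$ on the imaginary axis for all $a\in K^*$. Then $s^{10}f(1/s)$ contradicts (∗). This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

### The upper bound

Let $a_1,\dots,a_k$ be the vertices, and put $\varepsilon=1/\kappa$ and $z_j(\omega)=a_j(i\omega)/(1+i\omega)^n$. After scaling the family, the convex hull of the $z_j(\omega)$ lies in $\{\varepsilon\le|z|\le1\}$ for every $\omega\in\mathbb R\cup\{\infty\}$. The functions
$$\Delta_{jm}=\operatorname{Im}(\bar z_jz_m)$$
are odd real rational functions of $\omega$. They have degree at most $2n$ and satisfy $|\Delta_{jm}|\le1$.

Let $J$ be the least integer with $\delta:=2^{-J}<\varepsilon^5/(8k^2)$. Then $J\le\log_2(16k^2\kappa^5)\le5\log_2(k\kappa)$. We use a product of the kind introduced by Newman [6]:
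$$R(x)=\prod_{h=1}^J\Big(\frac{x-2^{-h}}{x+2^{-h}}\Big)^{2J}.$$
It satisfies $R\ge0$, $R(0)=1$, and $R\le1$ on $[0,1]$. On $[-1,-\delta]$, every fraction has modulus at least $1$, and one has modulus at least $3$. So $R\ge9^J\ge1/\delta$ there.

Put
$$L_j=\Big(\sum_{m=1}^kR(\Delta_{jm})\Big)^{-1},\qquad U_j(\omega)=L_j(-\omega)=\Big(\sum_{m=1}^kR(-\Delta_{jm})\Big)^{-1},$$
with value $0$ at poles of the sums. Since $\Delta_{jj}=0$, these rational functions take values in $[0,1]$. If $\Delta_{jm}\le-\delta$ then $L_j\le\delta$, and if $\Delta_{jm}\ge\delta$ then $U_j\le\delta$. Hence, for all $j$ and $m$,
$$L_j\Delta_{jm}\ge-\delta,\qquad-U_j\Delta_{jm}\ge-\delta.\tag{7}$$

Set $\eta=\varepsilon^3/(2k)$ and $\beta=\eta z_1+i\sum_j(L_j-U_j)z_j$. Then
$$\operatorname{Re}(\bar\beta z_m)=\eta\operatorname{Re}(\bar z_1z_m)+\sum_j(L_j-U_j)\Delta_{jm}.$$

Fix $\omega$. The $z_j$ span a sector of some opening $\theta$. Projecting onto the direction of the point of their hull nearest to $0$ shows that $\cos(\theta/2)\ge\varepsilon$. Let $z_l$ and $z_u$ lie on the first and last edges of the sector, in counterclockwise order. Then $\Delta_{lm}\ge0\ge\Delta_{um}$ for all $m$, so $L_l\ge1/k$ and $U_u\ge1/k$. If $\phi$ is the angle from $z_l$ to $z_m$, then
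$$\Delta_{lm}-\Delta_{um}\ge\varepsilon^2\big(\sin\phi+\sin(\theta-\phi)\big)\ge\varepsilon^2\sin\theta .$$
Using (7) for the remaining terms, we obtain
$$\operatorname{Re}(\bar\beta z_m)\ge\eta\operatorname{Re}(\bar z_1z_m)+\frac{\varepsilon^2\sin\theta}k-2k\delta .$$

If $\theta\le\pi/3$, then $\operatorname{Re}(\bar z_1z_m)\ge\varepsilon^2/2$, and the right side is at least $\varepsilon^5/(4k)-2k\delta>0$. If $\theta\ge\pi/3$, then $\sin\theta\ge\varepsilon$, and the right side is at least $\varepsilon^3/(2k)-2k\delta>0$.

It remains to clear denominators. Each $L_j$ is bounded and has degree at most $4knJ^2$. Its reduced denominator $D_j$ has no real zero. So $W(\omega)=\prod_jD_j(\omega)D_j(-\omega)$ is a positive even polynomial of degree $2d$, with $d\le4k^2nJ^2$.

Each $W(L_j-U_j)$ is a real odd polynomial of degree at most $2d$. Therefore
$$b(i\omega)=W(\omega)(1+i\omega)^n\beta(\omega)$$
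defines a real polynomial $b(s)$ of degree at most $n+2d$. It satisfies
$$\langle b,a_m\rangle=W\,(1+\omega^2)^n\operatorname{Re}(\bar\beta z_m),$$
and the last factor is positive on $\mathbb R\cup\{\infty\}$. Lemma 5 gives $\operatorname{ord}\mathcal A\le4k^2nJ^2$, which proves (a). ∎

### The lower bound

For $0<\varepsilon\le1$, let $\mathcal S_\varepsilon$ be the convex hull of the four cubics
$$a_{\tau,c}(s)=(s^2+\tau)(s+c)-\varepsilon,\qquad(\tau,c)\in\{(1,3),\,(2,3),\,(2,1),\,(3,1)\}.$$

*Stability and margin.* A convex combination with weights $\lambda_j$ has the form $a=s^3+a_2s^2+a_1s+a_0$, with $1\le a_1,a_2\le3$ and $1\le a_0\le6$. Any two of the four points satisfy $(\tau_j-\tau_l)(c_j-c_l)\le0$. Hence
$$a_1a_2-a_0=\varepsilon-\tfrac12\sum_{j,l}\lambda_j\lambda_l(\tau_j-\tau_l)(c_j-c_l)\ge\varepsilon .$$
So $\mathcal S_\varepsilon$ is Hurwitz.

Here $E_a=a_0-a_2t$ and $O_a=a_1-t$, so $a_2O_a-E_a\ge\varepsilon$. This gives $|a(i\omega)|\ge\varepsilon/8$ for $1/4\le t\le4$. For $t\le1/4$ we have $E_a\ge1/4$, and for $t\ge4$ we have $|O_a|\ge t/4$. Thus $\kappa(\mathcal S_\varepsilon)=O(1/\varepsilon)$.

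*Every filter yields an approximation to $|x|$.* Let $d=\operatorname{ord}\mathcal S_\varepsilon$, and take $b$ from Lemma 5. Then $E_b$ and $O_b$ have degree at most $d+1$. Whenever $a_{\tau,c}\in\mathcal S_\varepsilon$,
$$(\tau-t)(cE_b+tO_b)-\varepsilon E_b>0\qquad(t\ge0).\tag{8}$$
The polytope contains $a_{\tau,3}$ for $\tau\in[1,2]$ and $a_{\tau,1}$ for $\tau\in[2,3]$. Taking $\tau=t$ in (8) shows that $E_b<0$ on $[1,3]$.

Put $x=t-2$ and $r=2+tO_b/E_b$. For $|x|\le1$, inequality (8) becomes $(\tau-t)(c-2+r)<\varepsilon$. The four vertices give
$$-(1+x)(1+r)<\varepsilon,\qquad-x(1+r)<\varepsilon,\qquad x(1-r)<\varepsilon,\qquad(1-x)(r-1)<\varepsilon .$$
The middle two say that $|x|-xr<\varepsilon$. For $|x|\le\frac12$, the outer two give $|r|<1+2\varepsilon$. Therefore
$$\big|\,|x|-xr\,\big|\le\varepsilon\qquad(|x|\le\tfrac12),$$
and $xr$ is a rational function of $x$ of degree at most $d+3$.

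Let $\mathcal E_N$ be the least uniform error in approximating $|x|$ on $[-1,1]$ by real rational functions of degree at most $N$. Sharpening Newman's theorem [6], Stahl [7] proved that $e^{\pi\sqrt N}\mathcal E_N\to8$. Since every $\mathcal E_N$ is positive, $\mathcal E_N\ge c_0e^{-\pi\sqrt N}$ for an absolute constant $c_0>0$. Rescaling our approximation to $[-1,1]$ gives $2\varepsilon\ge c_0e^{-\pi\sqrt{d+3}}$. Hence
$$\operatorname{ord}\mathcal S_\varepsilon\ge(\pi^{-2}-o(1))\ln^2(1/\varepsilon).$$

For general $n\ge3$, take $\mathcal A_\varepsilon=(s+1)^{n-3}\mathcal S_\varepsilon$. It has the same $\kappa$ as $\mathcal S_\varepsilon$. A filter $p/q$ for $\mathcal A_\varepsilon$ gives the filter $p/\big(q\,(s+1)^{n-3}\big)$ for $\mathcal S_\varepsilon$. So $\operatorname{ord}\mathcal A_\varepsilon\ge\operatorname{ord}\mathcal S_\varepsilon-(n-3)$, which proves (b). ∎

## 8. What remains open

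Theorem 1 determines the growth rate of $d_{\rm box}(n)$, but not the constant, which lies between $1/20$ and $1$. It also does not decide whether $d_{\rm box}(8)$ and $d_{\rm box}(9)$ are zero.

## References

1. B. D. O. Anderson, S. Dasgupta, P. Khargonekar, F. J. Kraus, M. Mansour, Robust strict positive realness: characterization and construction, *IEEE Trans. Circuits Syst.* 37 (1990), 869–876.
2. G. Bianchini, A. Tesi, A. Vicino, Synthesis of robust strictly positive real systems with $l_2$ parametric uncertainty, *IEEE Trans. Circuits Syst. I* 48 (2001).
3. J. Cremona, M. van Hoeij, Solving conics over function fields, *J. Théor. Nombres Bordeaux* 18 (2006), 595–606.
4. S. Dasgupta, A. Bhagwat, Conditions for designing strictly positive real transfer functions for adaptive output error identification, *IEEE Trans. Circuits Syst.* 34 (1987), 731–736.
5. F. R. Gantmacher, *The Theory of Matrices*, Vol. 2, Chelsea, 1959.
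6. D. J. Newman, Rational approximation to $|x|$, *Michigan Math. J.* 11 (1964), 11–14.
7. H. Stahl, Best uniform rational approximation of $|x|$ on $[-1,1]$, *Mat. Sb.* 183 (1992), no. 8, 85–118.
8. L. Wang, W. Yu, Robust SPR synthesis for low-order polynomial segments and interval polynomials, arXiv:math/0202242.
9. E. Witt, Theorie der quadratischen Formen in beliebigen Körpern, *J. Reine Angew. Math.* 176 (1937), 31–44.
10. Z. Xiong, T. Xu, X. Ji, G. Dou, L. Wang, W. Yu, An alternative proof of the SPR synthesis theorem for polynomial segments of arbitrary order, arXiv:2611.09940.
11. T. Xu, G. Dou, X. Ji, Z. Xiong, L. Wang, W. Yu, On robust strictly positive real synthesis for high-order interval polynomials, arXiv:2611.27665.
12. W. Yu, L. Wang, J. Ackermann, Robust strictly positive real synthesis for polynomial families of arbitrary order, *Sci. China Ser. F* 47 (2004); see also arXiv:math/0211012.
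13. X. Zhan, A. Dyachenko, On generalization of classical Hurwitz stability criteria for matrix polynomials, arXiv preprint, September 2019.
14. *Robust strictly positive real synthesis for sixth-order interval polynomial families*, arXiv:2609.26541.
15. *Robust strictly positive real synthesis for seventh-order interval polynomial families*, arXiv:2612.12472.
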